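\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Fre}{F^{\mathrm{re}}}
\newcommand{\Fnr}{F^{\mathrm{nr}}}
\newcommand{\Fhi}{F^{\mathrm{hi}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of sharp H\"older continuity]{A short proof of the sharp H\"older continuity of the Lyapunov exponent for almost reducible $C^k$ cocycles}
\author{Claude}
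\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Cai, Chavaudret, You and Zhou: over a Diophantine translation, the Lyapunov exponent is $1/2$-H\"older continuous at every $C^k$ almost reducible $SL(2,\R)$ cocycle, for large $k$. The proof repeats one elementary step, which divides the distance to a constant diagonal matrix by a fixed number $t$ by means of a conjugacy with condition number about $t$. It works for $k\geq3\tau$, where $\tau$ is the Diophantine exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^d=\R^d/\Z^d$. A vector $\alpha\in\R^d$ and a continuous map $A:\T^d\to GL(2,\C)$ define the quasi-periodic cocycle
$$
(\alpha,A):\T^d\times\C^2\to\T^d\times\C^2,\qquad(\theta,v)\mapsto(\theta+\alpha,A(\theta)v).
$$
With $A_r(\theta)=A(\theta+(r-1)\alpha)\cdots A(\theta)$, its Lyapunov exponent is
$$
L(\alpha,A)=\lim_{r\to\infty}\frac1r\int_{\T^d}\ln\|A_r(\theta)\|\,d\theta .
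$$

This quantity is continuous for analytic one-frequency Schr\"odinger cocycles \cite{BJ}, but it can be discontinuous among smooth cocycles \cite{WY13}. Cai, Chavaudret, You and Zhou \cite{CCYZ} showed that almost reducibility restores continuity in finite smoothness, with the optimal H\"older exponent. Our purpose is to give a simpler proof of their theorem.

For $\kappa,\tau>0$ we write $\alpha\in\DC(\kappa,\tau)$ if
\begin{equation}\label{dio}
\dist(\la n,\alpha\ra,\Z)>\kappa|n|^{-\tau}\qquad\text{for all }n\in\Z^d\setminus\{0\}.
\end{equation}
By Dirichlet's theorem this forces $\tau\geq d$. The conjugate of $A$ by $Z$ is
$$
A^Z(\theta)=Z(\theta+\alpha)^{-1}A(\theta)Z(\theta).
$$
Let $2\T^d=\R^d/(2\Z)^d$. Following \cite{CCYZ}, we call $(\alpha,A)$ \emph{$C^{k',k}$ almost reducible} if $A\in C^{k'}(\T^d,SL(2,\R))$ and some constant $A_*\in SL(2,\R)$ is a $C^k$ limit of conjugates $A^Z$ with $Z\in C^k(2\T^d,SL(2,\R))$. Below, $\|\cdot\|_k$ is the $C^k$ norm.

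\begin{Theorem}\label{main}
Let $\alpha\in\DC(\kappa,\tau)$, and let $(\alpha,A)$ be $C^{k',k}$ almost reducible with $k'\geq k>2\tau+d/2$; in particular, any $k\geq3\tau$ is allowed. Then there is $C_0$ such that every continuous $B:\T^d\to SL(2,\C)$ satisfies
$$
|L(\alpha,A)-L(\alpha,B)|\leq C_0\|B-A\|_0^{1/2}.
$$
More precisely, there are $\delta,C>0$, depending only on $d,\kappa,\tau,\|A_*\|$, such that one can take $C_0=C\|Z\|_0$ for any $Z$ as above with $\|A^Z-A_*\|_k\leq\delta$.
\end{Theorem}

The standard application is to the operators on $\ell^2(\Z)$
$$
(H_{V,\alpha,\theta}u)_r=u_{r+1}+u_{r-1}+V(\theta+r\alpha)u_r .
$$
Their integrated density of states $\mathcal N$ is the distribution function of the spectral measure of the unit vector at the origin, averaged over $\theta$.

\begin{Theorem}\label{ids}
Let $\alpha\in\DC(\kappa,\tau)$ and $V\in C^k(\T^d,\R)$ with $k>2\tau+d/2$. If $\|V\|_k$ is small enough in terms of $d,\kappa,\tau$, then $\mathcal N$ is $1/2$-H\"older continuous on $\R$, with a constant depending only on $d,\kappa,\tau$.
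\end{Theorem}

\begin{Remark}\label{remconst}
Theorem \ref{main} gives \cite[Theorem 1.1]{CCYZ} with the numerical constant $D_0=3$. There $C_0$ is said to depend on $d,\kappa,\tau$. This has to be understood as in the proof given there, that is, after $A$ has been conjugated close to a constant of norm one. In that situation our constant also depends only on $d,\kappa,\tau$. The Appendix shows that no constant independent of $A$ can work.
\end{Remark}

\begin{Remark}
Theorem \ref{ids} gives \cite[Theorem 1.2(2)]{CCYZ}. The conjugacies we construct are complex, so we do not reprove the real almost reducibility statement \cite[Theorem 1.2(1)]{CCYZ}. It is not needed here.
\end{Remark}

We briefly recall the earlier proofs. For analytic cocycles, the exponent $1/2$ was obtained by Hadj Amor \cite{Amor}, from Eliasson's KAM scheme \cite{Eli}, and by Avila and Jitomirskaya \cite{AJ}. Analytic $GL(m,\C)$ cocycles are studied in \cite{GYZ}. The $C^k$ proof in \cite{CCYZ} needs $k\geq550\tau$. It builds an analytic KAM step, with a resonant and a non-resonant case, on an implicit function theorem, and runs this step along analytic approximations of $A$. The decisive estimate compares the size of the conjugacy with the off-diagonal entry of the triangularized constant part, and is proved by going back to the last resonant step. Uniformly hyperbolic cocycles are treated separately. With the same structure, Cai \cite{Cai} reached $k>17\tau+2$, the weakest hypothesis we know of for this theorem. Recently X.~Wang and You \cite{WY26} proved a one-frequency analogue in Fourier algebras with an adapted arithmetic condition. They too separate resonant from non-resonant steps, use the same decisive estimate, and set the uniformly hyperbolic case apart.

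Our method is to keep the constant part \emph{diagonal} at all times and to count any off-diagonal entry as part of the error. The linearized equation then splits into scalar equations, and a resonance is removed by a unitary conjugacy, at no cost. The reason this can be iterated is that three estimates hold with constant exactly one in an entrywise $\ell^1$ Fourier norm:
\begin{itemize}
\item the norms of the resonant, non-resonant and high-frequency parts of the error add up to the norm of the error;
\item the off-diagonal entry left by unitary triangularization is at most the norm of the resonant part;
\item conjugation by $\diag(t,1)$ divides that entry by $t$.
\end{itemize}
So one step divides the error by $t$, while its condition number is $t$ up to factors with a convergent product. The product of the error and the total condition number therefore stays bounded, and the exponent $1/2$ follows. All steps are of the same kind. There is no analytic approximation or implicit function theorem, no record of past resonances is kept, and uniformly hyperbolic cocycles need no separate proof.

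Several ingredients are borrowed. KAM iteration at a geometric rate is due to R\"ussmann \cite{Rus}, and was carried out in weighted Fourier norms by P\"oschel \cite{Pos}. It was adapted to cocycles by Chavaudret and Marmi \cite{CM} and by Bounemoura, Chavaudret and Liang \cite{BCL}. The scheme of \cite{BCL} is the closest to ours. It uses the conjugacy $I+Y$ as we do and restores a normal form at each step, but it assumes an elliptic constant part and excludes resonances by a condition on the rotation number. Removing a resonance by a rotation goes back to Moser and P\"oschel \cite{MP} and Eliasson \cite{Eli}. Diagonal rescaling of a triangular form is used in \cite{AJ,CCYZ}, once, after almost reducibility has been established. What we add is to make this rescaling the contraction mechanism of every step, with the lossless estimates listed above.

\section{Preliminaries}

For vectors and matrices, $\|\cdot\|$ is the Euclidean norm and its operator norm. We write $e_n(\theta)=e^{2\pi i\la n,\theta\ra}$ and $F^+(\theta)=F(\theta+\alpha)$. Condition \eqref{dio} gives
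\begin{equation}\label{dio2}
|e_n(\alpha)-1|\geq4\kappa|n|^{-\tau}\qquad(n\neq0).
\end{equation}
For continuous $W:\T^d\to GL(2,\C)$, the \emph{condition number} is
$$
\chi(W)=\|W\|_0\|W^{-1}\|_0 .
$$
It is submultiplicative, and $\|F^W\|_0\leq\chi(W)\|F\|_0$. Also $(F^W)^{W'}=F^{WW'}$ and $L(\alpha,A^W)=L(\alpha,A)$.

Let $k_*$ be the least integer greater than $2\tau+d/2$, and let $s$ be the midpoint of the interval $(2\tau,k_*-d/2)$. Both depend only on $d$ and $\tau$.

\subsection{Weighted Fourier norms}
For $N\geq1$ and a continuous $2\times2$ matrix function $F=(F_{pq})$ on $\T^d$, set
$$
|F|_N=\sum_{p,q=1}^2\ \sum_{n\in\Z^d}|\hat F_{pq}(n)|\Big(1+\frac{|n|}N\Big)^s .
$$
The weight is at least $1$, non-increasing in $N$, and submultiplicative in $n$. Hence, for $N'\geq N$,
$$
\|F\|_0\leq|F|_{N'}\leq|F|_N=|F^+|_N,\qquad|FG|_N\leq|F|_N|G|_N .
$$
Since $k_*-s>d/2$, the Cauchy--Schwarz inequality and Parseval's identity give
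\begin{equation}\label{sob}
|F|_1\leq C_*\|F\|_{k_*},\qquad C_*=C_*(d,\tau).
\end{equation}
Let $Q=\diag(e_m,1)$ with $|m|\leq N$, let $U$ be a constant unitary matrix, and let $T=\diag(t,1)$ with $t\geq1$. Then
\begin{equation}\label{three}
|F^Q|_N\leq2^s|F|_N,\qquad|F^U|_N\leq2|F|_N,\qquad|F^T|_N\leq t|F|_N .
\end{equation}
Indeed, conjugation by $Q$ multiplies each entry by a unimodular constant and by $1$ or $e_{\pm m}$. The rows and columns of $U^{\pm1}$ have $\ell^1$ norm at most $\sqrt2$. Conjugation by $T$ divides $F_{12}$ by $t$, multiplies $F_{21}$ by $t$, and fixes the diagonal.

\subsection{Triangular and diagonal matrices}
The number $|z|$ in the next lemma is Henrici's departure from normality \cite{Hen}.

\begin{Lemma}\label{schur}
For every complex $2\times2$ matrix $P$ there is a unitary $U$ with
$$
U^{-1}PU=\begin{pmatrix}\nu_1&z\\0&\nu_2\end{pmatrix},\qquad|z|\leq|P_{12}|+|P_{21}| .
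$$
\end{Lemma}

\begin{proof}
Take a unit eigenvector of $P$ as the first column of $U$. Subtracting a multiple of $I$, we may assume $P=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$, so that $\nu_1^2=\nu_2^2=a^2+bc$. The Hilbert--Schmidt norm is unitarily invariant, so
\[
|z|^2=|b|^2+|c|^2+2|a|^2-2|a^2+bc|\leq(|b|+|c|)^2 .\qedhere
\]
\end{proof}

The usual cone argument shows that $e^L$ is Lipschitz at constant diagonal matrices, with an absolute constant.

\begin{Lemma}\label{cone}
If $\Lambda=\diag(\lambda_1,\lambda_2)$ is constant and $A:\T^d\to GL(2,\C)$ is continuous, then
$$
\big|e^{L(\alpha,A)}-\|\Lambda\|\big|\leq5\|A-\Lambda\|_0 .
$$
\end{Lemma}

\begin{proof}
Let $\delta=\|A-\Lambda\|_0$, and assume by symmetry that $\|\Lambda\|=|\lambda_1|$. Clearly $e^{L(\alpha,A)}\leq|\lambda_1|+\delta$. If $|\lambda_2|\geq|\lambda_1|-4\delta$, then $\|A(\theta)v\|\geq(|\lambda_1|-5\delta)\|v\|$ for all $\theta$ and $v$, which gives the lower bound. Otherwise, if $|v_2|\leq|v_1|$ and $w=A(\theta)v$, then
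$$
|w_1|\geq(|\lambda_1|-2\delta)|v_1|\geq(|\lambda_2|+2\delta)|v_1|\geq|w_2| .
$$
So the cone $\{|v_2|\leq|v_1|\}$ is invariant, and $e^{L(\alpha,A)}\geq|\lambda_1|-2\delta$.
\end{proof}

\section{Quantitative almost reducibility to diagonal matrices}

Throughout this section $\alpha\in\DC(\kappa,\tau)$, and $K\geq1$ is fixed. Since $s>2\tau$, we can define $M>1$ and $t>2$ by
$$
M^{s-2\tau}=2^{2s+4},\qquad t=2M^\tau .
$$
We also put
$$
\gamma_0=\frac1{2^{s+3}t^2},\qquad\mu=\frac1{2K},\qquad\Gamma_N=\frac{(2MN)^\tau}{2\kappa\mu}.
$$
These choices are made so that
\begin{equation}\label{choice}
2^{s+3}t\gamma_0=2^{s+2}t\Big(\frac2M\Big)^s=\frac1t .
\end{equation}
For a constant matrix $\Lambda=\diag(\lambda_1,\lambda_2)$, let $\sigma(\Lambda)=\min\{|\lambda_1|,|\lambda_2|\}$.

\subsection{Decomposition of the perturbation}

\begin{Lemma}\label{split}
Let $N\geq1$, $\sigma(\Lambda)\geq\mu$ and $|F|_N<\infty$. Then $F=\Fre+\Fnr+\Fhi$, where:
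\begin{enumerate}
\item[(a)] $|F|_N=|\Fre|_N+|\Fnr|_N+|\Fhi|_N$;
\item[(b)] $\Fre=\begin{pmatrix}a_1&b\,e_m\\c\,e_{-m}&a_2\end{pmatrix}$, with constants $a_1,a_2,b,c$ and $|m|\leq MN$;
\item[(c)] $\Fnr=Y^+\Lambda-\Lambda Y$ for some $Y$ with $|Y|_N\leq\Gamma_N|\Fnr|_N$;
\item[(d)] $|\Fhi|_{MN}\leq(2/M)^s|\Fhi|_N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $Y\mapsto Y^+\Lambda-\Lambda Y$ multiplies $\hat Y_{pq}(n)$ by
$$
\Delta_{pq}(n)=\lambda_qe_n(\alpha)-\lambda_p .
$$
Let $m$ minimize $|\Delta_{12}(n)|$ over $|n|\leq MN$; the value $m=0$ is allowed. We sort the terms $\hat F_{pq}(n)e_n$ into three groups. The four terms with
$$
(p,q,n)=(1,1,0),\ (2,2,0),\ (1,2,m),\ (2,1,-m)
$$
form $\Fre$, the other terms with $|n|\leq MN$ form $\Fnr$, and those with $|n|>MN$ form $\Fhi$. This gives (a) and (b). For $|n|>MN$ we have $1+\frac{|n|}{MN}\leq\frac2M\cdot\frac{|n|}N$, which gives (d).

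For (c), it suffices to show that $|\Delta_{pq}(n)|\geq1/\Gamma_N$ for each term of $\Fnr$. Let $|n|\leq MN$. If $n\neq0$, then \eqref{dio2} gives $|\Delta_{pp}(n)|\geq4\kappa\mu(MN)^{-\tau}\geq1/\Gamma_N$. If $n\neq m$, then by the choice of $m$,
$$
2|\Delta_{12}(n)|\geq|\Delta_{12}(n)-\Delta_{12}(m)|=|\lambda_2|\,|e_{n-m}(\alpha)-1|\geq\frac{4\kappa\mu}{(2MN)^\tau}=\frac2{\Gamma_N}.
$$
Finally, $|\Delta_{21}(-n)|=|\Delta_{12}(n)|$.
\end{proof}

\subsection{The inductive step}

\begin{Proposition}\label{step}
Let $N\geq1$, $\sigma(\Lambda)\geq\mu$ and $|F|_N\leq\epsilon$, where $\gamma:=\Gamma_N\epsilon\leq\gamma_0$. Then there are a continuous $W:\T^d\to GL(2,\C)$ and a constant diagonal matrix $\Lambda'$ such that $(\Lambda+F)^W=\Lambda'+F'$, with
$$
|F'|_{MN}\leq\frac\epsilon t,\qquad\chi(W)\leq te^{3\gamma},\qquad\sigma(\Lambda')\geq\sigma(\Lambda)-\epsilon .
$$
\end{Proposition}

\begin{proof}
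Apply Lemma \ref{split}. By (a) and (c), $|Y|_N\leq\gamma\leq1/32$, so $I+Y$ is invertible. By (c),
$$
(\Lambda+F)(I+Y)=(I+Y^+)(\Lambda+\Fre)+FY-Y^+\Fre+\Fhi .
$$
In other words,
$$
(\Lambda+F)^{I+Y}=\Lambda+\Fre+X,\qquad X=(I+Y^+)^{-1}\big(FY-Y^+\Fre+\Fhi\big).
$$
Each of $|FY|_N$ and $|Y^+\Fre|_N$ is at most $\epsilon|Y|_N\leq\gamma|\Fnr|_N$. The Neumann series and (d) therefore give
\begin{equation}\label{X}
|X|_{MN}\leq4\gamma|\Fnr|_N+2\Big(\frac2M\Big)^s|\Fhi|_N .
\end{equation}

Let $Q=\diag(e_m,1)$. By (b), the matrix
$$
P:=(\Lambda+\Fre)^Q=Q(\alpha)^{-1}\big(\Lambda+\Fre(0)\big)
$$
is constant, and $|P_{12}|+|P_{21}|=|b|+|c|\leq|\Fre|_N$. Take $U,\nu_1,\nu_2,z$ from Lemma \ref{schur}, so that $|z|\leq|\Fre|_N$, and put
$$
T=\diag(t,1),\qquad W=(I+Y)QUT,\qquad\Lambda'=\diag(\nu_1,\nu_2).
$$
Then
$$
(\Lambda+F)^W=\Lambda'+F',\qquad F'=\begin{pmatrix}0&z/t\\0&0\end{pmatrix}+X^{QUT}.
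$$
By \eqref{three} at scale $MN$, we have $|X^{QUT}|_{MN}\leq2^{s+1}t|X|_{MN}$. Together with \eqref{X}, \eqref{choice} and (a), this yields
\begin{align*}
|F'|_{MN}&\leq\frac1t|\Fre|_N+2^{s+3}t\gamma\,|\Fnr|_N+2^{s+2}t\Big(\frac2M\Big)^s|\Fhi|_N\\
&\leq\frac1t\big(|\Fre|_N+|\Fnr|_N+|\Fhi|_N\big)\leq\frac\epsilon t .
\end{align*}
Since $Q$ and $U$ are unitary, $\chi(W)\leq t(1+\gamma)/(1-\gamma)\leq te^{3\gamma}$. Lastly, $\|Pv\|\geq(\sigma(\Lambda)-\epsilon)\|v\|$ for all $v$, so the eigenvalues $\nu_1,\nu_2$ of $P$ have modulus at least $\sigma(\Lambda)-\epsilon$.
\end{proof}

\subsection{Iteration}
Define
$$
\epsilon_0=\min\Big\{\frac\mu2,\frac{\gamma_0}{\Gamma_1}\Big\},\qquad\epsilon_j=\frac{\epsilon_0}{t^j},\qquad\epsilon_*=\frac{\epsilon_0^2}{8KC_*}.
$$
The numbers $\epsilon_0$ and $\epsilon_*$ depend only on $d,\kappa,\tau,K$.

\begin{Theorem}\label{ar}
Let $A\in C^{k_*}(\T^d,SL(2,\C))$ and $A_*\in SL(2,\C)$ satisfy $\|A_*\|\leq K$ and $\|A-A_*\|_{k_*}\leq\epsilon_*$. Then for every $j\geq0$ there are a continuous $W_j:\T^d\to GL(2,\C)$ and a constant diagonal matrix $\Lambda_j$ with
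$$
\|A^{W_j}-\Lambda_j\|_0\leq\epsilon_j,\qquad\chi(W_j)\leq\frac{4K}{\epsilon_j}.
$$
\end{Theorem}

\begin{proof}
We construct $W_j$ and $\Lambda_j$ such that
\begin{equation}\label{ind}
\begin{gathered}
|A^{W_j}-\Lambda_j|_{M^j}\leq\epsilon_j,\qquad\sigma(\Lambda_j)\geq2\mu-\sum_{i<j}\epsilon_i,\\
\chi(W_j)\leq\frac{2K}{\epsilon_j}\exp\Big(3\gamma_0\sum_{i<j}2^{-i}\Big).
\end{gathered}
\end{equation}
This is enough, because $e^{6\gamma_0}\leq2$.

Let $U$ be unitary with $U^{-1}A_*U$ upper triangular, and let $\Lambda_0$ be the diagonal part of this matrix. Its entries have modulus at most $K$ and its determinant is $1$, so $\sigma(\Lambda_0)\geq1/K=2\mu$. Put $W_0=U\diag(2K/\epsilon_0,1)$. By \eqref{three} and \eqref{sob},
$$
|A^{W_0}-\Lambda_0|_1\leq\frac{\epsilon_0}2+\frac{4K}{\epsilon_0}|A-A_*|_1\leq\epsilon_0 .
$$
Thus \eqref{ind} holds for $j=0$.

Suppose it holds for some $j$. Since $\sum_i\epsilon_i\leq2\epsilon_0\leq\mu$, we have $\sigma(\Lambda_j)\geq\mu$. Moreover,
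$$
\Gamma_{M^j}\,\epsilon_j=\Gamma_1\epsilon_0\,(M^\tau/t)^j\leq2^{-j}\gamma_0 .
$$
So Proposition \ref{step} applies to $\Lambda=\Lambda_j$ and $F=A^{W_j}-\Lambda_j$, with $N=M^j$ and $\epsilon=\epsilon_j$. Then $W_{j+1}=W_jW$ and $\Lambda_{j+1}=\Lambda'$ satisfy \eqref{ind} for $j+1$.
\end{proof}

\section{Proof of the main results}

Both theorems follow from a local statement.

\begin{Proposition}\label{local}
Let $\alpha\in\DC(\kappa,\tau)$ and $K\geq1$. There is $C_1=C_1(d,\kappa,\tau,K)$ such that, for every $A$ as in Theorem \ref{ar} and every continuous $B:\T^d\to SL(2,\C)$,
$$
|L(\alpha,A)-L(\alpha,B)|\leq C_1\|B-A\|_0^{1/2}.
$$
\end{Proposition}

\begin{proof}
Let $\eta=\|B-A\|_0$, which we may assume positive. By Theorem \ref{ar}, for every $j$,
$$
\|A^{W_j}-\Lambda_j\|_0\leq\epsilon_j,\qquad\|B^{W_j}-\Lambda_j\|_0\leq\epsilon_j+\frac{4K\eta}{\epsilon_j}.
$$
Take the least $j\geq0$ with $\epsilon_j\leq\sqrt\eta$. Then $1/\epsilon_j\leq t/\sqrt\eta+1/\epsilon_0$. Applying Lemma \ref{cone} to $A^{W_j}$ and to $B^{W_j}$, we get
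$$
\big|e^{L(\alpha,A)}-e^{L(\alpha,B)}\big|\leq10\epsilon_j+\frac{20K\eta}{\epsilon_j}\leq C(\sqrt\eta+\eta),
$$
with $C=C(d,\kappa,\tau,K)\geq1$. Both exponents are non-negative, because $\det A=\det B=1$. Hence
\[
|L(\alpha,A)-L(\alpha,B)|\leq\ln(1+C\sqrt\eta+C\eta)\leq2\ln(1+C\sqrt\eta)\leq2C\sqrt\eta .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Note that $k\geq k_*$ and $\alpha/2\in\DC(\kappa/2,\tau)$. Take $\epsilon_*$ and $C_1$ for the parameters $d$, $\kappa/2$, $\tau$ and $K=\|A_*\|$, and let $\delta=2^{-k_*}\epsilon_*$. By almost reducibility there is $Z\in C^k(2\T^d,SL(2,\R))$ with $\|A^Z-A_*\|_k\leq\delta$. For any such $Z$, the maps
$$
\tilde A(x)=A^Z(2x),\qquad\tilde B(x)=B^Z(2x)
$$
are defined on $\T^d$, take values in $SL(2,\C)$, and satisfy
$$
\|\tilde A-A_*\|_{k_*}\leq\epsilon_*,\qquad\|\tilde B-\tilde A\|_0\leq\|Z\|_0^2\,\|B-A\|_0 .
$$
Moreover, $L(\alpha/2,\tilde A)=L(\alpha,A)$ and $L(\alpha/2,\tilde B)=L(\alpha,B)$. Proposition \ref{local} now gives the theorem with $C_0=C_1\|Z\|_0$.\qed

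\subsection{Proof of Theorem \ref{ids}}
For $E\in\C$ let
$$
S_E^V=\begin{pmatrix}E-V&-1\\1&0\end{pmatrix},\qquad L(E)=L(\alpha,S_E^V).
$$
As in \cite{AJ,CCYZ}, we use the Thouless formula \cite{AS,CS}, which states that $L(E)=\int\ln|E-E'|\,d\mathcal N(E')$ for every $E\in\C$.

Take $K=4$ and assume $\|V\|_k\leq\min\{1,\epsilon_*\}$. Then $d\mathcal N$ is supported in $[-3,3]$. For $E\in[-3,3]$ and $\eta>0$, Proposition \ref{local} applies with $A_*=S_E^0$, $A=S_E^V$ and $B=S^V_{E+i\eta}$. It gives
\begin{align*}
C_1\sqrt\eta\geq L(E+i\eta)-L(E)&=\frac12\int\ln\Big(1+\frac{\eta^2}{(E-E')^2}\Big)\,d\mathcal N(E')\\
&\geq\frac{\ln2}2\int_{[E-\eta,E+\eta]}d\mathcal N .
\end{align*}
Every interval of length $\eta$ that meets $[-3,3]$ lies in one of these intervals $[E-\eta,E+\eta]$, and the theorem follows.\qed

\section{Appendix: the constant must depend on the cocycle}

This section justifies Remark \ref{remconst} and is not used above. Fix $\alpha\in\DC(\kappa,\tau)$ and $\beta>0$. Let $\phi(\theta)=\beta\cos2\pi\la n,\theta\ra$, where $n\neq0$ is chosen so that $\|\phi^+-\phi\|_0\leq1$. For $\eta>0$ put
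$$
A=\begin{pmatrix}e^{\phi^+-\phi}&1\\0&e^{\phi-\phi^+}\end{pmatrix},\qquad B=A\begin{pmatrix}1&0\\\eta&1\end{pmatrix}.
$$
Then $\|A\|_0\leq4$ and $\|B-A\|_0\leq4\eta$. With $Z=\diag(e^\phi,e^{-\phi})$, $h=e^{-\phi-\phi^+}$ and $g=e^{2\phi}$,
$$
A^Z=\begin{pmatrix}1&h\\0&1\end{pmatrix},\qquad B^Z=\begin{pmatrix}1+\eta gh&h\\\eta g&1\end{pmatrix}.
$$
Denote averages over $\T^d$ by a bar. Since $\alpha$ is Diophantine, the equation $w^+-w=h-\bar h$ has a real analytic solution, and $\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ conjugates $A^Z$ to the constant $\left(\begin{smallmatrix}1&\bar h\\0&1\end{smallmatrix}\right)$. So $(\alpha,A)$ is $C^{k',k}$ almost reducible for all $k',k$, and $L(\alpha,A)=0$.

By Jensen's inequality, $\bar h\geq1$. By unique ergodicity there is $r$, independent of $\eta$, such that the Birkhoff sums of length $r$ of $h$ and $g$ are everywhere at least $r/2$ and $r\bar g/2$, respectively. The entries of $B^Z-I$ are non-negative, so, entry by entry,
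$$
(B^Z)_r(\theta)\geq\begin{pmatrix}1&r/2\\\eta r\bar g/2&1\end{pmatrix}\qquad\text{for all }\theta .
$$
The matrix on the right has spectral radius $1+\frac r2\sqrt{\eta\bar g}$. Hence $L(\alpha,B)\geq\frac1r\ln\big(1+\frac r2\sqrt{\eta\bar g}\big)$, and
$$
\liminf_{\eta\to0}\frac{|L(\alpha,A)-L(\alpha,B)|}{\|B-A\|_0^{1/2}}\geq\frac{\sqrt{\bar g}}4 .
$$
In particular, the exponent $1/2$ cannot be improved. Moreover, $\bar g=\int_0^1e^{2\beta\cos2\pi x}dx$ tends to infinity with $\beta$. So $C_0$ cannot be bounded in terms of $d,\kappa,\tau$ alone, even if $\|A\|_0\leq4$ and $B$ is restricted to an arbitrarily small neighborhood of $A$.

\end{document}
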